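\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\begin{document}

\title{Burgers velocity fields and the exact time horizon of electromagnetically forced Schr\"odinger interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine for how long the Lorentz-forced Burgers equation and the associated Schr\"odinger boundary data problem can be solved. For arbitrary smooth fields, all boundary data have a unique interpolating diffusion as long as the classical action of a charged particle is bounded below. The converse holds under growth conditions whose exponents are optimal, so that the time horizon does not depend on the viscosity. In a static magnetic field the horizon is $2\pi$ divided by a large-scale isoperimetric constant, which for a periodic field is the modulus of the mean field. We also show that, among planar magnetic fields with a given bound, the constant one maximises the exponential moment of the flux through a Brownian loop.
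\end{abstract}

\section{Lorentz-forced Burgers fields and the associated diffusions}

The Burgers equation with an electromagnetic forcing term,
$$\partial_t b_*+(b_*\cdot\nabla)b_*-\nu\Delta b_*=E+b_*\times B-\nu\,{\rm curl}\,B,\qquad {\rm curl}\,b_*=-B,\eqno(1)$$
was identified by Garbaczewski, Kondrat and Olkiewicz \cite{gko} as the evolution law of backward drifts in Schr\"odinger's interpolation problem \cite{sch}. Building on \cite{cz}, they extended the Hopf--Cole transformation to (1), and so reduced the dynamics to an adjoint pair of parabolic equations. The construction requires a finite, positive kernel for this pair. Our subject is the length of time for which the construction is possible.

We work in $\R^d$, $d\ge2$, with $\nu>0$ and smooth real potentials $A(x,t)$, $\phi(x,t)$. The additional potential $c$ of Ref.~\cite{gko} is absorbed by the replacement $\phi\to\phi-2\nu c$. Put
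$$F_{ij}=\partial_iA_j-\partial_jA_i,\qquad E=-\nabla\phi-\partial_tA,\qquad J_i=\textstyle\sum_j\partial_jF_{ij},$$
and let $|F|$ be the operator norm. For $d=3$ one has $Fv=v\times B$, $J={\rm curl}\,B$ and $|F|=|B|$. Equation (1) and its forward partner become
$$\partial_t b_*+(b_*\cdot\nabla)b_*-\nu\Delta b_*=E+Fb_*-\nu J,\qquad \partial_ib_{*j}-\partial_jb_{*i}=-F_{ij},\eqno(2)$$
$$\partial_t b+(b\cdot\nabla)b+\nu\Delta b=E+Fb+\nu J,\qquad \partial_ib_j-\partial_jb_i=-F_{ij}.\eqno(3)$$
The vorticity constraint is always regarded as part of the equation. The adjoint pair and the transformation of Ref.~\cite{gko} read
$$\partial_t\theta_*=\nu\Big(\nabla+\frac A{2\nu}\Big)^2\theta_*+\frac\phi{2\nu}\theta_*,\qquad
-\partial_t\theta=\nu\Big(\nabla-\frac A{2\nu}\Big)^2\theta+\frac\phi{2\nu}\theta,\eqno(4)$$
$$b_*=-2\nu\nabla\log\theta_*-A,\qquad b=2\nu\nabla\log\theta-A.\eqno(5)$$

Let us recall why (5) yields all smooth solutions of (2). The constraint says that $b_*+A=\nabla U$ for some $U$. It also gives $\frac12\nabla|b_*|^2=(b_*\cdot\nabla)b_*-Fb_*$ and $\nabla(\nabla\cdot b_*)=\Delta b_*-J$. Therefore (2) is the gradient of
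$$\partial_tU+\tfrac12|b_*|^2+\phi=\nu\nabla\cdot b_*,\eqno(6)$$
and (6) holds once a function of time is added to $U$. In turn, (6) is the first equation of (4) for $\theta_*=e^{-U/2\nu}$. The same argument applies to (3).

By an \emph{interpolation} between probability measures $\rho_s$ and $\rho_t$ we mean the law of a continuous process on $[s,t]$ which has these endpoint distributions and solves
$$dX=b(X,\tau)\,d\tau+\sqrt{2\nu}\,dW$$
on $(s,t)$, for some smooth solution $b$ of (3). No growth restriction is placed on $b$.

The Feynman--Kac kernel of (4) is
$$k(y,s,x,t)=\int\exp\Big\{-\frac1{2\nu}\int_s^t\big[A\circ dX-\phi\,d\tau\big]\Big\}\,d\mu^{y,s}_{x,t}\ \in(0,\infty].\eqno(7)$$
Here $\mu^{y,s}_{x,t}$ is the conditional Wiener measure whose mass is the kernel of $e^{(t-s)\nu\Delta}$, and $\circ$ denotes the Stratonovich integral. Let $D_R=\{|x|<R\}$. Restricting (7) to paths in $D_R$ gives the Dirichlet kernel $k_R$, and $k_R\uparrow k$.

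\medskip\noindent{\bf Theorem 1.} {\it For an open time interval $I$ the following are equivalent.

(a) $k(y,s,x,t)<\infty$ for all $x,y$ and all $s<t$ in $I$.

(b) For each $[s,t]\subset I$, equation (2) has a smooth solution on $\R^d\times(s,t)$.

(c) For each $[s,t]\subset I$, any two probability measures have exactly one interpolation.

(d) For each $[s,t]\subset I$, some two probability measures have an interpolation.

\noindent In that case each interpolation on $[s,t]\subset I$ is a Markov diffusion with density $\theta_*\theta$ and drifts (5) on $(s,t)$, where $\theta_*,\theta$ are positive solutions of (4).}

\medskip
We call such an interval \emph{$\nu$-admissible}. Theorem 1 is preparatory. It combines Jamison's theorem \cite{jam} with local parabolic theory, and we prove it in the Appendix. There we also show that $I$ is $\nu$-admissible if every $[s,t]\subset I$ has one finite value $k(y,s,x,t)$, or if the first equation of (4) has a positive supersolution on $\R^d\times I$.

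\section{The problem of the time horizon}

The exponent in (7) is real, so there is no diamagnetic inequality, and $k$ may be infinite. Ref.~\cite{gko} obtains a fundamental solution from the theory of equations with unbounded coefficients \cite{ab}. This requires $A$ to grow at most linearly and the zeroth-order coefficient at most quadratically, and it gives a short interval of unspecified length. For a constant magnetic field, Ref.~\cite{gko} exhibits a kernel that is positive up to time $2\pi/|B|$, and establishes its uniqueness up to $\pi/|B|$.

Later work treats bounded domains \cite{vz} and the geometric form of the dynamics \cite{hz}. In the Gaussian case, existence is tied to the positivity of a second-order operator in time, and hence to conjugate points \cite{kfl,lk}. Spectral theory offers little help: for a constant imaginary magnetic field in the plane, the maximal operator in the Landau gauge has spectrum $\mathbb C$ \cite{knr}. We know of no earlier determination of the horizon for general inhomogeneous fields.

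The answer involves the ordinary action of a charged particle,
$$S(\gamma)=K(\gamma)+\int_s^t\big[A(\gamma,\tau)\cdot\dot\gamma-\phi(\gamma,\tau)\big]d\tau,\qquad K(\gamma)=\frac12\int_s^t|\dot\gamma|^2d\tau.\eqno(8)$$
Paths are of class $H^1$, and a \emph{loop} is a path with $\gamma(s)=\gamma(t)=0$. We call $I$ \emph{classically admissible} if, for every $[s,t]\subset I$, the action is bounded below on loops over $[s,t]$.

A gauge change $(A,\phi)\to(A+\nabla\chi,\phi-\partial_t\chi)$ adds $\chi(x,t)-\chi(y,s)$ to both $S$ and $-2\nu\log k$. Thus both notions of admissibility depend only on $E$ and $F$.

\medskip\noindent{\bf Theorem 2.} {\it (i) For arbitrary smooth fields, a classically admissible interval is $\nu$-admissible for every $\nu>0$.

(ii) Suppose that, uniformly on compact time intervals,
$$|F|=o(|x|^2),\qquad |E|=o(|x|^3)\qquad(|x|\to\infty),\eqno(9)$$
and, in some gauge,
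$$\phi\ge-C(1+|x|^2),\qquad|\partial_t\phi|\le C(1+|x|^2),\qquad|\partial_tA|\le C(1+|x|).\eqno(10)$$
Then an interval which is $\nu$-admissible for one $\nu>0$ is classically admissible.

(iii) Even for static fields, (ii) fails if either $o$ in (9) is replaced by $O$, or if the exponent $2$ in the lower bound on $\phi$ is increased.}

\medskip
Condition (10) holds whenever $|E|\le C(1+|x|)$, as one sees in the gauge $\phi=0$. It also holds for static potentials with $\phi$ bounded below, as assumed in the Appendix of Ref.~\cite{gko}.

For static fields, let $T_\nu$ and $T_{cl}$ be the suprema of the lengths of $\nu$-admissible and classically admissible intervals. Theorem 2 says that $T_\nu\ge T_{cl}$ always, and that under (9) and (10)
$$T_\nu=T_{cl}\quad\hbox{for every }\nu>0.$$
If $T<T_\nu$, all boundary data on $[0,T]$ have a unique interpolation. If $T>T_\nu$, no data have one, and (2) has no smooth solution on $\R^d\times(0,T)$, whatever its growth at infinity. We make no general claim about $T=T_\nu$.

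\section{Feynman--Kac kernels and the classical action}

\subsection*{From the action to the kernel}

To prove Theorem 2(i) we use the weighted $L^2$ method of Gaffney and Davies \cite{gaf,dav}, with the action as the weight (compare \cite{ly}). The least action need not be attained or continuous here, so we mollify it together with the potentials.

Fix $s_0<s<t<t_0$ in $I$. For $s_0<\tau<t_0$ put
$$\psi(x,\tau)=\inf\{S(\gamma):\gamma(s_0)=0,\ \gamma(\tau)=x\}.$$
A straight path bounds $\psi$ locally from above. Appending a straight path from $(x,\tau)$ to $(0,t_0)$ produces a loop, so classical admissibility bounds $\psi$ locally from below.

The function $\psi$ is also upper semicontinuous, hence measurable. Indeed, each competitor is a straight path plus a rescaled loop on $[0,1]$, and for a fixed such loop the action is continuous in $(x,\tau)$.

For $v\in\R^d$ and small $h>0$, concatenation gives
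$$\psi(x+hv,\tau+h)-\psi(x,\tau)\le\int_0^h\big[\tfrac12|v|^2+A\cdot v-\phi\big](x+rv,\tau+r)\,dr.$$
This inequality is preserved when $\psi,A,\phi$ are convolved with the same nonnegative space-time mollifier. Call the results $\psi_\epsilon,A_\epsilon,\phi_\epsilon$. Divide by $h$, let $h\downarrow0$, and choose $v=\nabla\psi_\epsilon-A_\epsilon$. For small $\epsilon$ we obtain, on $\R^d\times[s,t]$,
$$\partial_\tau\psi_\epsilon+\tfrac12|\nabla\psi_\epsilon-A_\epsilon|^2+\phi_\epsilon\le0.\eqno(11)$$

Take $0\le f\in C_c^\infty(D_1)$, $f\ne0$, and $R>1$. Let $u_\epsilon$ solve the first equation of (4) in $D_R$, with potentials $A_\epsilon,\phi_\epsilon$, zero boundary values, and $u_\epsilon(\cdot,s)=f$. Then $w=e^{\psi_\epsilon/2\nu}u_\epsilon$ solves that equation with potentials $A_\epsilon-\nabla\psi_\epsilon$ and $\phi_\epsilon+\partial_\tau\psi_\epsilon$. For any vector field $a$ we have $\int w(\nabla+a)^2w=\int(|a|^2w^2-|\nabla w|^2)$. Hence, by (11),
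$$\frac12\frac d{d\tau}\int w^2=-\nu\int|\nabla w|^2+\frac1{2\nu}\int\Big[\partial_\tau\psi_\epsilon+\frac12|\nabla\psi_\epsilon-A_\epsilon|^2+\phi_\epsilon\Big]w^2\le0.\eqno(12)$$

The functions $\psi_\epsilon$ are uniformly bounded on $D_1\times[s,t]$. Thus $\int_{D_1}u_\epsilon(x,t)^2dx\le C$, with $C$ independent of $\epsilon$ and $R$. For fixed $R$ the coefficients converge smoothly as $\epsilon\to0$, so $u_\epsilon(\cdot,t)\to\int k_R(y,s,\cdot,t)f(y)\,dy$ in $L^2(D_R)$. Letting $R\to\infty$, monotone convergence gives
$$\int_{D_1}\Big(\int k(y,s,x,t)f(y)\,dy\Big)^2dx\le C.$$
So $k(y,s,x,t)$ is finite for some $x,y$. This proves (i).

\subsection*{From a Burgers field to the action}

Now assume (9) and (10), and let $I$ be $\nu$-admissible. Fix $[s,t]\subset I$. The constants below do not depend on the loop $\gamma$.

\emph{First step.} We test (6) against a narrow density carried along $\gamma$, in the spirit of the stochastic variational principle of \cite{gm}. By Theorem 1, (6) has a smooth solution $U$ on a time interval containing $[s,t]$ in its interior. Choose a real $\zeta\in C_c^\infty(D_1)$ with $\int\zeta^2=1$. For $0<\delta\le1$ put
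$$\zeta_\delta(x)=\delta^{-d/2}\zeta(x/\delta),\qquad Z(x,\tau)=\zeta_\delta(x-\gamma(\tau)).$$
Use (6) and $\nabla U=b_*+A$, and integrate by parts. For almost every $\tau$,
\begin{align*}
\frac d{d\tau}\int UZ^2&=\int(\partial_\tau U+\dot\gamma\cdot\nabla U)Z^2\\
&=\int\Big[Zb_*\cdot(Z\dot\gamma-2\nu\nabla Z)-\tfrac12|Zb_*|^2+(A\cdot\dot\gamma-\phi)Z^2\Big]\\
&\le\int\big[\tfrac12|\dot\gamma|^2+A\cdot\dot\gamma-\phi\big]Z^2+2\nu^2\delta^{-2}\|\nabla\zeta\|_2^2.
\end{align*}
In the last line we completed the square and used $\int Z\nabla Z=0$. At times $s$ and $t$ the function $Z$ is supported in $D_1$, where $U$ is bounded. Integrating in time gives
$$\int S(\gamma+\xi)\,\zeta_\delta(\xi)^2d\xi\ge-C-C\delta^{-2}.\eqno(13)$$

Differentiating $S(\gamma+r\xi)$ in $r$ and integrating by parts in time yields
$$S(\gamma+\xi)-S(\gamma)=\int_0^1\Big\{\big[\xi\cdot A\big]_s^t+\int_s^t\xi\cdot(E+F\dot\gamma)\,d\tau\Big\}dr,\eqno(14)$$
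where the fields are evaluated at $(\gamma(\tau)+r\xi,\tau)$. For $|\xi|\le1$ the boundary term is bounded.

Put $\Lambda=(1+K(\gamma))^{1/2}$. Both $\max|\gamma|$ and $\int|\dot\gamma|$ are at most $C\Lambda$. By (9), (13) and (14),
$$S(\gamma)\ge-C-C\delta^{-2}-\delta\,\omega(\Lambda)\Lambda^3,\qquad \omega(\Lambda)\to0\ \hbox{ as }\Lambda\to\infty.$$
For $\Lambda\ge M$ take $\delta=M/\Lambda$. The last two terms then equal $-(CM^{-2}+M\omega(\Lambda))\Lambda^2$. Choose $M$ large, and note that $S$ is bounded on loops with bounded $\Lambda$. It follows that for every $\eta>0$
$$S(\gamma)\ge-\eta K(\gamma)-C_\eta.\eqno(15)$$
This holds on every compact subinterval of $I$.

\emph{Second step.} We remove the term $\eta K$ by slowing the loop down. Work in the gauge of (10), fix $s_0<s$ in $I$, and let $C$ be the constant of (10) on $[s_0,t]$. For a large $\lambda$, fixed below, put
$$\sigma(\tau)=\epsilon e^{-\lambda(\tau-s)},\qquad\epsilon=\min(1/\lambda,\,s-s_0),\qquad\tilde\gamma(\tau-\sigma(\tau))=\gamma(\tau).$$
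Then $\tilde\gamma$ is a loop over the fixed interval $[s-\epsilon,t-\sigma(t)]\subset I$. It satisfies $K(\tilde\gamma)\le K(\gamma)$ and
$$S(\tilde\gamma)=\int_s^t\Big[\frac{|\dot\gamma|^2}{2(1+\lambda\sigma)}+A(\gamma,\tau-\sigma)\cdot\dot\gamma-(1+\lambda\sigma)\phi(\gamma,\tau-\sigma)\Big]d\tau.$$
Since $\lambda\sigma\le1$, we have $(1+\lambda\sigma)^{-1}\le1-\lambda\sigma/2$. Using (10) and $(1+|\gamma|)|\dot\gamma|\le1+|\gamma|^2+\frac12|\dot\gamma|^2$, we get
$$S(\tilde\gamma)-S(\gamma)\le\int_s^t\sigma\Big[\Big(\frac C2-\frac\lambda4\Big)|\dot\gamma|^2+C(2+\lambda)(1+|\gamma|^2)\Big]d\tau.\eqno(16)$$

Because $\gamma$ vanishes at both ends, $\lambda\int\sigma|\gamma|^2=2\int\sigma\gamma\cdot\dot\gamma$. The Cauchy--Schwarz inequality then gives $\int\sigma|\gamma|^2\le4\lambda^{-2}\int\sigma|\dot\gamma|^2$. Choose $\lambda$ so that
$$\frac C2-\frac\lambda4+\frac{4C(2+\lambda)}{\lambda^2}\le-1.$$
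Now (16) implies $S(\tilde\gamma)\le S(\gamma)-2\sigma(t)K(\gamma)+C'$. Apply (15) to $\tilde\gamma$ with $\eta=\sigma(t)$. We conclude that
$$S(\gamma)\ge\sigma(t)K(\gamma)-C''.\eqno(17)$$
This proves (ii), and shows in addition that the action is coercive.

\subsection*{Optimality of the growth conditions}

For (iii) we use ridges that a classical particle can follow, but that are too narrow for a diffusion. It suffices to take $d=2$, since further coordinates can be left free.

Let $g$ be smooth and periodic with $\max g^2=1$. Put $G=g^2$, and let $\bar G>0$ be the mean of $G$, which can be made as small as we wish. Write $z=|x|^2$ and $x^\perp=(-x_2,x_1)$. We consider static potentials $A=\alpha(z)x^\perp$, $\phi=\phi(z)$ such that
$$|A|^2+2\phi=z\,G(Nz),\eqno(18)$$
where $N$ is large. Here $|F|=2|\alpha+z\alpha'|$ and $|E|=2|x||\phi'|$. There are three choices.
\begin{itemize}
\item $\alpha=g(Nz)$, $\phi=0$. Then $|F|=O(|x|^2)$ and $E=0$.
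\item $\alpha=0$, $\phi=\frac12zG(Nz)\ge0$. Then $F=0$ and $|E|=O(|x|^3)$.
\item $\alpha=[(1+z)^\epsilon+G(Nz)]^{1/2}$, $\phi=-\frac12z(1+z)^\epsilon$, with $0<\epsilon<1$. Then (9) holds, and $\phi\ge-C(1+|x|^{2+2\epsilon})$.
\end{itemize}

In each case $T_{cl}\le4$. Along a path with radius $r$ and angular velocity $-\alpha(r^2)$, the Lagrangian is $\frac12\dot r^2-\frac12r^2G(Nr^2)$. Pick $R$ with $G(NR^2)=1$. Let $r$ rise linearly to $R$ in unit time, stay there for time $T-2$, and return in unit time. Then $S\le(2-T/2)R^2$, which is unbounded below if $T>4$.

On radial functions, the first equation of (4) reduces to
$$\partial_tu=\nu\Delta u+\frac{zG(Nz)}{4\nu}\,u.$$
As in periodic homogenisation, we cancel the oscillation by a corrector. Let $H$ be periodic with $H''=\bar G-G$, and set
$$u=e^V,\qquad V=\frac{H(Nz)}{16\nu^2N^2}+a(t)z+c(t),\qquad\delta=\frac{\|H'\|_\infty}{16\nu^2N}.$$
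For $a\ge0$, the right-hand side of the radial equation, divided by $u$, is
$$\frac{\bar Gz}{4\nu}+4\nu V_z+4\nu zV_z^2\le\Big[\frac{\bar G}{4\nu}+4\nu(a+\delta)^2\Big]z+4\nu(a+\delta).$$
Thus $u$ is a supersolution if $\dot a=\bar G/4\nu+4\nu(a+\delta)^2$, $a(0)=0$, and $\dot c=4\nu(a+\delta)$. Solving this Riccati equation gives
$$T_\nu\ge\bar G^{-1/2}\Big[\frac\pi2-\arctan\frac{4\nu\delta}{\sqrt{\bar G}}\Big].$$
For any given $\nu$, we take $\bar G$ small and then $N$ large. This makes $T_\nu$ as large as we please, while $T_{cl}\le4$. Theorem 2 is proved.

\section{Inhomogeneous magnetic fields and the extremal r\^ole of the constant one}

Let $A$ be static and $\phi=0$. Define
$$\Phi(\ell)=\sup\Big\{\Big|\oint_\gamma A\Big|:\gamma\hbox{ a loop of length}\le\ell\Big\},\qquad\beta_\infty=\limsup_{\ell\to\infty}\frac{4\pi\Phi(\ell)}{\ell^2}.\eqno(19)$$
We say that $F$ has \emph{mean value} $\bar F$ if $F(\ell x)$ converges to the constant matrix $\bar F$ in the sense of distributions as $\ell\to\infty$. This covers periodic and asymptotically constant fields. By the ergodic theorem, it also covers almost every realisation of a bounded stationary ergodic field.

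\medskip\noindent{\bf Theorem 3.} {\it If $|F|=o(|x|^2)$, then for every $\nu>0$
$$T_\nu=2\pi/\beta_\infty\in[0,\infty].$$
Moreover $\beta_\infty\le\sup|F|$. If $F$ is bounded and has mean value $\bar F$, then $T_\nu=2\pi/|\bar F|$.}

\medskip
Thus the horizon in a periodic field is one cyclotron period of the mean field. It is infinite if the mean vanishes, however strong the field is.

For the proof, note that a loop of length $\ell$ and duration $T$ has $S\ge\ell^2/2T-\Phi(\ell)$. Conversely, take a nearly optimal loop in (19), and traverse it at constant speed in the favourable direction. It has $S\le\ell^2/2T-\Phi(\ell)+1$. Hence $T_{cl}=2\pi/\beta_\infty$, and Theorem 2 gives the first claim.

The remaining claims use the radial gauge. We state it for time-dependent fields, for later use. The gauge function
$$\chi(x,t)=-\int_0^1x\cdot A(rx,t)\,dr+\int^t\phi(0,\tau)\,d\tau$$
achieves $x\cdot A=0$ and $\phi(0,t)=0$. In this gauge
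$$A(x,t)=-\int_0^1rF(rx,t)x\,dr,\qquad\phi(x,t)=-\int_0^1x\cdot E(rx,t)\,dr.\eqno(20)$$

Suppose that $|F|\le\beta$ on $D_\ell$. Parametrise a loop of length at most $\ell$ on $[0,1]$ at constant speed. Let $r=|\gamma|$, and let $v_\perp$ be the part of $\dot\gamma$ orthogonal to $\gamma$. By (20) and Wirtinger's inequality,
$$\Big|\oint_\gamma A\Big|\le\frac\beta2\int r|v_\perp|\le\frac\beta{4\pi}\int(\pi^2r^2+|v_\perp|^2)\le\frac\beta{4\pi}\int(\dot r^2+|v_\perp|^2)\le\frac{\beta\ell^2}{4\pi}.\eqno(21)$$
This is the classical isoperimetric bound for the flux; see also \cite{cvs}. It gives $\beta_\infty\le\sup|F|$. For a constant field, equality is attained by a circle in a plane where $F$ is strongest.

Finally, let $F$ be bounded with mean value $\bar F$. Subtract the linear potential of $\bar F$ from $A$, and call the remainder $A'$. The potential $A_\ell(x)=A'(\ell x)/\ell$ has the field $F_\ell=F(\ell x)-\bar F$, which is uniformly bounded and tends weakly to zero. By (14), translating a loop of length at most one by $\xi$ changes its flux by at most $C|\xi|$. Average over translations and apply (21). For such loops,
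$$\Big|\oint_\gamma A_\ell\Big|\le C\delta+\frac1{4\pi}\sup_{D_1}|F_\ell*\zeta_\delta^2|.$$
For fixed $\delta$, the convolutions are equicontinuous and tend pointwise to zero, so the last term vanishes as $\ell\to\infty$. Since $\delta$ is arbitrary, $A'$ contributes only $o(\ell^2)$ to $\Phi(\ell)$. Therefore $\beta_\infty=|\bar F|$, and Theorem 3 follows.

\medskip
The constant field is extremal for the size of the kernel as well as for the horizon. The comparison holds for time-dependent electromagnetic fields.

\medskip\noindent{\bf Theorem 4.} {\it Let $\beta,\kappa$ be smooth functions on $[s,t]$, and suppose that
$$|F(x,\tau)|\le\beta(\tau),\qquad x\cdot E(x,\tau)\ge-\kappa(\tau)|x|^2.$$
Assume that the solution of
$$\ddot h+qh=0,\qquad h(s)=0,\quad\dot h(s)=1,\qquad q=\tfrac14\beta^2+\kappa,\eqno(22)$$
is positive on $(s,t]$. Then $(s,t)$ is $\nu$-admissible. In the radial gauge, with $dO$ the normalised Haar measure on $O(d)$,
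$$\Big(\int k(0,s,Ox,t)^2dO\Big)^{1/2}\le\big(4\pi\nu h(t)\big)^{-d/2}\exp\Big(-\frac{\dot h(t)}{4\nu h(t)}|x|^2\Big).\eqno(23)$$
For even $d$ and every choice of $\beta\ge0$ and $\kappa$ as above, some field gives equality for all $x$.}

\medskip
To prove this, let $h_\epsilon$ solve (22) with $h_\epsilon(s)=\epsilon$ and $\dot h_\epsilon(s)=1$. It is positive on $[s,t]$ for small $\epsilon>0$. Let $\Gamma_\epsilon(x,\tau)$ be the right-hand side of (23) formed with $h_\epsilon(\tau)$. Direct differentiation shows that
$$\partial_\tau\Gamma_\epsilon=\nu\Delta\Gamma_\epsilon+\frac{q|x|^2}{4\nu}\Gamma_\epsilon,$$
and $\Gamma_\epsilon(\cdot,s)$ is the heat kernel at time $\epsilon$.

Let $u$ solve the first equation of (4) in $D_R$ with zero boundary values. As initial datum take $\Gamma_\epsilon(\cdot,s)$ times a fixed radial cutoff with values in $[0,1]$, equal to one near the origin. By (20), $|A|^2+2\phi\le q|x|^2$. Hence
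$$u\,\partial_\tau u\le\frac\nu2\Delta(u^2)-\nu|\nabla u|^2+\frac12\nabla\cdot(Au^2)+\frac{q|x|^2}{4\nu}u^2.$$

Since $A$ is tangent to the spheres about the origin, $\nabla\cdot(Au^2)$ has zero integral over every centred ball. It therefore has zero mean on every centred sphere. Put $w(x,\tau)^2=\int u(Ox,\tau)^2dO$. The function $w$ is smooth and positive inside $D_R$ for $\tau>s$. The Cauchy--Schwarz inequality gives $|\nabla w|^2\le\int|\nabla u|^2(Ox,\tau)\,dO$. Averaging over rotations and dividing by $w$, we obtain
$$\partial_\tau w\le\nu\Delta w+\frac{q|x|^2}{4\nu}w.$$
The maximum principle yields $w\le\Gamma_\epsilon$. As $\epsilon\to0$, $u(x,t)\to k_R(0,s,x,t)$. Fatou's lemma and the limit $R\to\infty$ give (23). In particular $k(0,s,0,t)<\infty$, so $(s,t)$ is $\nu$-admissible by Lemma A of the Appendix.

For even $d$, choose an antisymmetric orthogonal matrix $\Omega$, and put $A=-\frac12\beta(\tau)\Omega x$, $\phi=\frac12\kappa(\tau)|x|^2$. The hypotheses hold, and on radial functions the first equation of (4) is exactly the equation for $\Gamma_\epsilon$. Thus $k(0,s,\cdot,t)$ is the Feynman--Kac kernel of that oscillator. By the Cameron--Martin formula it equals the right-hand side of (23). This completes the proof.

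\medskip
Take a static magnetic field, $\nu=1/2$, and $x=0$ in (23). We obtain a stochastic counterpart of (21): if $|F|\le\beta$ and $X$ is a standard Brownian loop of duration $T<2\pi/\beta$, then
$$\mathbb E\exp\oint A\circ dX\le\Big(\frac{\beta T/2}{\sin(\beta T/2)}\Big)^{d/2}.\eqno(24)$$
No bound on the derivatives of $F$ enters. In the plane, the right-hand side is L\'evy's formula for the stochastic area \cite{levy}, so the constant field is the maximiser.

Exponential integrability of the L\'evy area and related functionals is known, without a sharp comparison of this kind \cite{fo}. A Green formula for the flux is proved in \cite{sau}. For the oscillatory weight of quantum mechanics, comparisons with the constant field are studied in \cite{lt,erd}; they assume a lower bound on the field.

In three dimensions, a field of fixed direction reduces to the planar case, and the sharp exponent in (24) is then $1$. For general fields in odd dimension, the time $2\pi/\beta$ is optimal by Theorem 3, but we do not claim that the exponent $d/2$ is.

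\section*{Appendix}

We prove Theorem 1. The following standard facts hold for smooth coefficients on bounded cylinders \cite{fri,as,sim}.

(P1) For $s<t$ the kernel $k_R$ is positive and jointly continuous. It solves the first equation of (4) in $(x,t)$ and the second in $(y,s)$, and it obeys the Chapman--Kolmogorov equation. The last property passes to $k$ by monotone convergence.

(P2) A positive supersolution $u$ of the first equation satisfies
$$\int k_R(y,s,x,t)u(y,s)\,dy\le u(x,t).$$
The analogous inequality holds for the second equation.

(P3) By Harnack's inequality, a nonnegative solution of the first equation is bounded on a compact set by a constant times its value at a strictly later point. The constant depends only on the geometry and on the coefficients in a fixed bounded cylinder. For the second equation, ``later'' becomes ``earlier''. Local bounds on solutions give local bounds on their derivatives.

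We also use Jamison's theorem \cite[Theorem 3.2]{jam}. If $Q$ is continuous and strictly positive on $\R^d\times\R^d$, then for any two probability measures there is exactly one $\sigma$-finite product measure $m$ such that $Qm$ has these marginals.

\medskip\noindent{\bf Lemma A.} {\it If $k(y_0,s_0,x_0,t_0)<\infty$, then $k$ is finite and jointly continuous for $s_0<s<t<t_0$, and solves both equations of (4) there.}

\medskip
Indeed, apply (P3) in each pair of variables. On compact subsets of this region, uniformly in large $R$,
$$k_R(y,s,x,t)\le Ck_R(y,s,x_0,t_0)\le C^2k_R(y_0,s_0,x_0,t_0)\le C^2k(y_0,s_0,x_0,t_0).$$
The interior estimates then allow us to pass to the limit.

Lemma A and (P2) prove the two criteria stated after Theorem 1. Together with (5), they also show that (b) and (d) each imply (a). Given (a), the choice $\theta_*=k(0,s,\cdot,\cdot)$ proves (b). Since (c) implies (d), it remains to derive (c) from (a).

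Let $\theta>0$ solve the second equation of (4), and define $b$ by (5). Conjugation by $\theta$ transforms the operator of that equation into $\partial_\tau+\nu\Delta+b\cdot\nabla$. So the diffusion with drift $b$, killed on leaving $D_R$, has transition density $k_R\,\theta(x,t')/\theta(y,s')$. Letting $R\to\infty$, the diffusion up to its explosion time has transition density
$$k(y,s',x,t')\,\frac{\theta(x,t')}{\theta(y,s')}.\eqno(A.1)$$

\emph{Existence.} Apply Jamison's theorem to $Q=k(\cdot,s,\cdot,t)$, obtaining $m=f\otimes g$. Since $Q$ is positive and continuous, $f$ and $g$ are locally finite. For $s<\tau<t$ put
$$\theta_*(z,\tau)=\int f(dy)\,k(y,s,z,\tau),\qquad\theta(z,\tau)=\int k(z,\tau,x,t)\,g(dx).$$
The Chapman--Kolmogorov equation gives $\int\theta_*\theta\,dz=1$. Both functions are strictly positive, and hence finite almost everywhere at each time. They are increasing limits of solutions, so by (P3) they are smooth positive solutions of (4).

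Integrate the weighted path measure in (7) against $f(dy)g(dx)$. The result is a probability measure $P$ on continuous paths with the prescribed endpoint distributions. The law of $(X_s,X_{\tau_1},\dots,X_{\tau_n},X_t)$ under $P$ is
$$m(dy\,dx)\,k(y,s,z_1,\tau_1)\cdots k(z_n,\tau_n,x,t)\,dz_1\cdots dz_n.\eqno(A.2)$$
Thus on $(s,t)$ the process is Markov, with density $\theta_*\theta$ and transition density (A.1). Its forward drift is $b$, so $P$ is an interpolation. The time-reversed computation identifies its backward drift as $b_*$.

\emph{Uniqueness.} Let $P'$ be any interpolation of the same data. Its drift has the form (5) for some positive solution $\theta'$. The drift is locally Lipschitz, so $P'$ is Markov on $(s,t)$, with transition density (A.1) formed from $\theta'$. On $[s',t']\subset(s,t)$ its finite-dimensional laws therefore have the form (A.2), with the product measure
$$m'=\frac{P'(X_{s'}\in dy)}{\theta'(y,s')}\otimes\theta'(x,t')\,dx.$$

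Let $s'\downarrow s$ and $t'\uparrow t$. The paths are continuous, so the law of $(X_{s'},X_{t'})$ converges weakly to the endpoint law $\pi$ of $P'$. The kernels converge locally uniformly by Lemma A. Hence $m'$ converges vaguely to $\pi/Q$.

This nonzero limit is a product measure, because the identity
$$m'(\varphi_1\otimes\psi_1)\,m'(\varphi_2\otimes\psi_2)=m'(\varphi_1\otimes\psi_2)\,m'(\varphi_2\otimes\psi_1)$$
for compactly supported continuous test functions passes to the limit. By Jamison's theorem, $\pi/Q=m$. Passing to the limit in the finite-dimensional laws gives (A.2) for $P'$. Thus $P'=P$, which completes the proof of Theorem 1.

\end{document}
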